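\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wK}{\widetilde K}
\newcommand{\ww}{\widetilde w}
\DeclareMathOperator{\re}{Re}

\title[Fragmented optimal habitats]{Arbitrarily Fragmented Optimal Habitats
for KPP Invasion in the Plane and on Periodic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

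\begin{document}

\begin{abstract}
In one dimension, the symmetric-decreasing arrangement of a periodic growth
rate maximizes the KPP speed, both on the line (Nadin) and on the lattice
(Liang). We show that in two dimensions even the maximizers obey no such
rule. The cell is a square and the front moves along one of its sides.
For any symmetric compact subset of a line in that direction, we construct
a growth rate all of whose fastest rearrangements have their best habitat
on an arbitrarily small neighborhood of that set. The best habitat can
therefore be forced to split into arbitrarily many patches, and three
values of the growth rate suffice to disconnect it. This answers a question
of Nadin in the negative. On a lattice with three rows, every cyclic order
occurs as the unique optimal order of the largest growth rates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Habitat geometry and invasion speed}

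Let $\T=\R/2\pi\Z$, and denote points of $\T^2$ by $(x,y)$. For a positive
$\mu\in L^\infty(\T^2)$, let $\Lambda_q(\mu)$ be the principal eigenvalue of
the tilted operator
\[
 L_{q,\mu}=\Delta-2q\,\partial_x+q^2+\mu
\]
on $\T^2$, and put
\begin{equation}\label{eq:speed}
 c^*(\mu)=\min_{q>0}\frac{\Lambda_q(\mu)}{q}.
\end{equation}
For a periodic KPP equation $u_t=\Delta u+f(x,y,u)$ with $f_u(x,y,0)=\mu$,
this is the minimal speed of pulsating fronts in the $x$-direction, under
the usual hypotheses on $f$ \cite{BHN,BHR2,Weinberger}. We take
\eqref{eq:speed} as the definition for all bounded $\mu$.

Let $\cR(\mu_0)$ be the set of functions on $\T^2$ with the same
distribution as $\mu_0$. A maximizer of $c^*$ in $\cR(\mu_0)$ is a
\emph{fastest rearrangement} of $\mu_0$. The \emph{best habitat} of $\mu$ is
\[
 E(\mu)=\{\mu=\operatorname{ess\,sup}\mu\}.
\]
Inclusions involving $E(\mu)$ are understood up to null sets. The question
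studied here is whether a fastest rearrangement keeps its best habitat in
one piece.

\subsection{Earlier work: the theorems of Nadin and Liang}

Berestycki, Hamel and Roques \cite{BHR1} proved that Steiner symmetrization
does not decrease $\Lambda_0$, in any dimension. The arrangement most
favorable to persistence can thus be chosen symmetric and decreasing in
each variable. They asked in \cite{BHR2} whether the speed behaves in the
same way.

Nadin \cite{Nadin} showed that it does in one dimension, where Schwarz
rearrangement does not decrease $\Lambda_q$ for any $q$. Liang \cite{Liang}
recently obtained the lattice theorem: on a cycle, the bell-shaped order is
optimal for every tilt and every list of growth rates. His proof combines a
flux formula for $\Lambda_q$ with Supnick's theorem on Monge matrices
\cite{Supnick}. His variational formula holds in all dimensions, but the
rearrangement theorem is one-dimensional.

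In higher dimensions, Nadin \cite[Section~1.4]{Nadin} found a medium that
is slowed down by Steiner symmetrization when the front moves obliquely to
the axes. He left open the case of propagation along an axis. He also
raised the possibility that a suitable notion of fragmentation would extend
his theorem to the plane. The failure of one symmetrization does not
exclude this, since the maximizers could still be unfragmented.

Related problems include optimal shapes for persistence \cite{RH}, speeds
in stratified media \cite{LM}, and rearrangement in time for
periodic-parabolic operators \cite{BMN}. Fragmented optimizers are known
for a different criterion, the total population of the logistic equation
\cite{MR}.

\subsection{Why the one-dimensional argument does not extend}

Let $\phi$ and $\psi$ be the positive right and left eigenfunctions of
$L_{q,\mu}$. The density $\phi\psi$ is the square of the optimal profile in
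the variational formulas of \cite{Nadin,Liang}, and a fastest rearrangement
puts its best habitat where this density is largest. On a circle the
associated flux is constant, and both proofs rest on that fact.

In the plane, a disturbance on one horizontal line reaches another by
diffusion, and in the meantime the drift displaces it. Its $j$th harmonic
arrives with a phase shift of about $\pi\sqrt{qj}$ when the lines are half a
cell apart. At certain tilts the first harmonic has no effect on
$\phi\psi$ along the second line, while higher harmonics do. A single strip
of poor habitat, of slowly varying width, can then imprint a prescribed
pattern on the opposite side of the cell.

The difficulty is that this strip is not at our disposal. We choose only
the distribution of the growth rate, and must prove that the intended
geometry beats every other rearrangement.

\subsection{Main results}

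\begin{theorem}[Any symmetric pattern is optimal]\label{thm:main}
Let $X\subsetneq\T$ be a nonempty compact set with $X=-X$, and let $d>0$.
There is a continuous positive function $\mu_0$ on $\T^2$ with the
following properties.
\begin{enumerate}
\item $\mu_0$ has a fastest rearrangement.
\item For every fastest rearrangement $\mu$, after a translation, $E(\mu)$
contains a neighborhood of $X\times\{0\}$ and is contained in the
$d$-neighborhood of $X\times\{0\}$.
\end{enumerate}
\end{theorem}

Take for $X$ a set of $k$ equally spaced points and let $d$ be small. Then
every fastest rearrangement has at least $k$ separate patches of best
habitat in each cell, lined up like stepping stones. In particular, no rearrangement
procedure that produces connected superlevel sets can always preserve or
increase the speed. Nadin's question is a special case.

\begin{corollary}[Propagation along an axis]\label{cor:nadin}
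There is a smooth positive $\mu$ on $\T^2$ such that $c^*(\mu^*)<c^*(\mu)$,
and hence $\Lambda_q(\mu^*)<\Lambda_q(\mu)$ for some $q>0$. Here $\mu^*$ may
be the Steiner symmetrization of $\mu$ in $x$, or in both variables in
either order.
\end{corollary}

Fragmentation already occurs in a patch model.

\begin{theorem}[Three types of habitat]\label{thm:three}
There is a function $\mu_0$ with three positive values that has a fastest
rearrangement, and such that the best habitat of every fastest rearrangement
$\mu$ is disconnected. More precisely, two circles $\{x=\mathrm{const}\}$
lie at positive distance from $E(\mu)$, and $E(\mu)$ has positive area in
both strips between them.
\end{theorem}

On the lattice $\Z_N\times\Z_3$, where $\Z_N=\Z/N\Z$, define $\Lambda_q(V)$
and $c^*(V)$ as above from the operator
\[
 (\mathcal L_{q,V}u)_{i,k}
 =e^{-q}u_{i+1,k}+e^{q}u_{i-1,k}+u_{i,k+1}+u_{i,k-1}+(V_{i,k}-4)u_{i,k}.
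\]
This is the tilted diffusion operator of \cite{Liang} with tilt $(q,0)$.
The speed is invariant under translations and under reflection of either
coordinate, because $i\mapsto-i$ acts on the dispersal part by
transposition. We call these maps, and their compositions, symmetries.

\begin{theorem}[Every cyclic order is optimal]\label{thm:lattice}
Let $N\geq5$, and fix any cyclic order of $N$ ranks. There is a positive $V$
on $\Z_N\times\Z_3$ whose fastest rearrangement is unique up to symmetries,
and in which the $N$ largest values are distinct, fill one row, and appear
in the given order.
\end{theorem}

Thus all $(N-1)!/2$ tours occur on three rows, whereas on a single row
Supnick's tour is always optimal.

\begin{remark}[Scope]
The growth rates constructed here are close to constants, so the gain in
speed from fragmentation is small. The theorems concern the geometry of the
exact maximizers. They also hold for the spreading speed in the
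$x$-direction (Remark~\ref{rem:spreading}), and Theorem~\ref{thm:main}
extends to every dimension for suitable cells (Remark~\ref{rem:dim}). We do
not know whether a fastest habitat with only two values can be disconnected.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:weak} reduces the problem to the maximization of a
quadratic form. Theorem~\ref{thm:main} and Corollary~\ref{cor:nadin} are
proved in Section~\ref{sec:plane}, Theorem~\ref{thm:three} in
Section~\ref{sec:three}, and Theorem~\ref{thm:lattice} in
Section~\ref{sec:lattice}. The last proof is independent of the others and
shows the mechanism in its simplest form.

\section{The weak-contrast reduction}\label{sec:weak}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product
and norm, a bar for the mean value, and
$U=\sum\widehat U(j,l)e^{i(jx+ly)}$. Fix $p>0$. Let $K$ be the Fourier
multiplier with symbol
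\begin{equation}\label{eq:w}
 w(j,l)=\re\frac1{j^2+l^2+2ipj}=\frac{s}{s^2+4p^2j^2},\qquad s=j^2+l^2,
\end{equation}
and $w(0,0)=0$. Put $Q(U)=\langle U,KU\rangle$.

\begin{lemma}[Weak contrast]\label{lem:weak}
There are $\eps_0,C>0$, depending only on $p$, with the following property.
Let $\|U_0\|_\infty\leq2$ and $0<\eps<\eps_0$. Then
$\mu_0=p^2-\eps(U_0-\overline{U_0})$ has a fastest rearrangement. If
$\mu=p^2-\eps(U-\overline U)$ is one, with $U\in\cR(U_0)$, then:
\begin{enumerate}
\item $Q(U)\geq Q(U')-C\eps$ for all $U'\in\cR(U_0)$;
\item if $0<|E(\mu)|<4\pi^2$, there are a continuous function $\Phi$ and a
number $t$ such that
\[
 \|\Phi-KU\|_\infty\leq C\eps,\qquad
 \{\Phi<t\}\subset E(\mu)\subset\{\Phi\leq t\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any $\mu=p^2+v$ with $v=-\eps(U-\overline U)$ and
$\|U\|_\infty\leq2$. Normalize the right and left eigenfunctions by
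$\overline\phi=\overline\psi=1$, and set $m=\phi\psi/\overline{\phi\psi}$. By
the implicit function theorem, $\Lambda_q$ and $\phi,\psi\in W^{2,3}\subset C^1$
depend analytically on $(q,\mu)\in\R\times L^\infty$ near $(p,p^2)$. Let
$G_q$ be the inverse of $-\Delta+2q\partial_x$ on functions of mean zero.
Then
\[
 \phi=1+G_qv+O(\eps^2),\quad \psi=1+G_q^{\mathsf T}v+O(\eps^2),\quad
 \Lambda_q=q^2+p^2+\overline{v\,G_qv}+O(\eps^3),
\]
and $G_p+G_p^{\mathsf T}=2K$.

The maximum principle gives $|\Lambda_q-q^2-p^2|\leq4\eps$ for all $q$.
The minimum in \eqref{eq:speed} is therefore attained near $p$, where
$q+p^2/q$ has a nondegenerate minimum. Hence the minimizer
$q=p+O(\eps^2)$ is unique and analytic in $\mu$. With $m$ evaluated at this
$q$,
\begin{equation}\label{eq:expansion}
 c^*(\mu)=2p+\frac{\eps^2Q(U)}{4\pi^2p}+O(\eps^3),\qquad
 Dc^*[h]=\frac{\overline{mh}}{q},\qquad m=1-2\eps KU+O(\eps^2).
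\end{equation}

We next show that $c^*$ is strictly convex on this set of potentials. For
$h$ of mean zero,
\[
 D^2c^*[h,h]=\frac1q\,\overline{h\,D_\mu m[h]}
 -\frac{\bigl(\,\overline{h\,\partial_q(m/q)}\,\bigr)^2}
       {\partial_q^2(\Lambda_q/q)}.
\]
The last term is $O(\eps^2\|h\|_{H^{-1}}^2)$, since $\partial_q(m/q)$ is
constant up to $O(\eps)$ in $C^1$. The derivative $\dot\phi=D_\mu\phi[h]$
solves
\[
 (-\Delta+2q\partial_x)\dot\phi
 =(h-\overline{mh})\phi+(q^2+\mu-\Lambda_q)\dot\phi .
\]
Since $\phi$ and $m$ equal $1+O(\eps)$ in $C^1$, this gives
$\dot\phi=G_ph+O(\eps\|h\|_{H^{-1}})$ in $H^1$. The same holds for $\psi$
with $G_p^{\mathsf T}$. So $D_\mu m[h]=2Kh+O(\eps\|h\|_{H^{-1}})$ in $H^1$.
As $w\geq1/((1+4p^2)s)$, we have $Q(h)\geq c\|h\|_{H^{-1}}^2$. Strict
convexity follows for small $\eps$.

The weak-$*$ closure of $\cR(\mu_0)$ is convex and compact, and its extreme
points are the elements of $\cR(\mu_0)$ \cite{ATL}. The speed is weak-$*$
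continuous on it, because the eigenfunctions stay in a compact subset of
$C^1$. Thus $c^*$ attains its maximum on the closure, and only at points of
$\cR(\mu_0)$.

Assertion (1) follows from \eqref{eq:expansion}. A maximizer $\mu$ also
satisfies $\int m(\mu'-\mu)\leq0$ for all $\mu'\in\cR(\mu_0)$. Exchanging
two sets of equal area shows that the essential infimum of $m$ on $E(\mu)$
is at least its essential supremum on the complement. This gives (2) with
$\Phi=(1-m)/(2\eps)$.
\end{proof}

\begin{remark}\label{rem:spreading}
The spreading speed in the $x$-direction is the minimum of
$\Lambda_{\mathbf q}/q_1$ over vector tilts $\mathbf q\in(0,\infty)\times\R$
\cite{Weinberger}. For $\mu=p^2$ this minimum is nondegenerate and is
attained at $(p,0)$. The proof above, and its lattice version in
Section~\ref{sec:lattice}, therefore apply to it unchanged. Nothing else
about the speed is used below.
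\end{remark}

\section{Prescribing the best habitat in the plane}\label{sec:plane}

In this section $p\geq1/2$. Then $w(0,\pm1)=1$, and $w\leq1/2$ at all other
frequencies. Let $P$ be the orthogonal projection onto the span of $\cos y$
and $\sin y$, and put $\cN(U)=\|U\|^2-Q(U)$. We have
\begin{equation}\label{eq:gap}
 \tfrac12\|(1-P)U\|^2\leq\cN(U)\leq\|(1-P)U\|^2 .
\end{equation}
So $\cos y$ maximizes $Q$ among its rearrangements. We shall add to it a
thin layer along $y=0$ and observe the effect along $y=\pi$. Because of the
sign in Lemma~\ref{lem:weak}, the layer is poor habitat, and the best
habitat is where $U$ is smallest.

\subsection{Choice of the tilt}

The background $\cos y$ rearranges itself in response to the layer. The
operator that accounts for this is the multiplier $\wK$ with symbol
\[
 \ww(0,\pm1)=1,\qquad \ww=\frac{w}{1-w}\quad\text{otherwise}.
\]
Note that $w\leq\ww\leq C/(1+j^2+l^2)$. For $\rho\in L^2(\T)$, the function
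$\wK(\rho\otimes\delta_0)$ is continuous. Its restrictions to $y=0$ and
$y=\pi$ are $A\rho$ and $B\rho$, where $A$ and $B$ are the multipliers on
$\T$ with symbols
\[
 a_j=\frac1{2\pi}\sum_l\ww(j,l),\qquad
 b_j=\frac1{2\pi}\sum_l(-1)^l\,\ww(j,l).
\]
Since $1/w=s+4p^2j^2/s$ increases with $|j|$, we have
\begin{equation}\label{eq:a}
 a_1>a_2>a_3>\dots>0 .
\end{equation}

\begin{lemma}[Cancellation of the first harmonic]\label{lem:tilt}
For every $J$ there is $p\geq1/2$ such that $b_1=0$ and $b_j\neq0$ for
$2\leq j\leq J$.
\end{lemma}

\begin{proof}
For $j\geq1$, let $\beta=(4p^2j^2-\frac14)^{1/2}$ and
$\zeta^2=j^2-\frac12-i\beta$, with $\re\zeta>0$. Partial fractions give
\[
 \ww(j,l)=\frac{s}{s^2-s+4p^2j^2}=\re\frac{1-i/(2\beta)}{l^2+\zeta^2}.
\]
Using $\sum_l(-1)^l(l^2+\zeta^2)^{-1}=\pi/(\zeta\sinh\pi\zeta)$, we obtain
\[
 b_j=\re Z_j,\qquad Z_j=\frac{1-i/(2\beta)}{2\zeta\sinh\pi\zeta}\neq0 .
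\]
As $p\to\infty$, a continuous argument of $Z_j$ is
\[
 \theta_j(p)=\pi\sqrt{pj}+\frac\pi4-\frac{\pi(2j^2-1)}{8\sqrt{pj}}+O(1/p).
\]
Choose $p_n\to\infty$ with $\theta_1(p_n)=\pi(n+\frac12)$, so that $b_1=0$
at $p_n$. Then
\[
 \theta_j(p_n)=\pi\sqrt j\,\Bigl(n+\frac12\Bigr)+\frac\pi4(1-\sqrt j)
 -\frac{\pi(2j+1)(j-1)}{8\sqrt{p_nj}}+O(1/p_n).
\]
If $\sqrt j$ is irrational, this sequence is equidistributed modulo $\pi$.
If $\sqrt j\geq2$ is an integer, it differs from a multiple of $\pi/4$ by a
nonzero quantity that tends to zero. In both cases, the indices $n$ with
$\theta_j(p_n)\in\frac\pi2+\pi\Z$ have density zero. Finitely many such sets
do not cover all $n$.
\end{proof}

Now let $X$ and $d$ be as in Theorem~\ref{thm:main}, and let $O\subset\T$ be
the open $d/2$-neighborhood of $X$. Choose an even continuous function that
is positive on $X$ and negative outside $O$. Its first Fourier coefficient
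can be cancelled by adding an even bump supported in $O\setminus X$. A
Fej\'er mean of the result is a trigonometric polynomial
\begin{equation}\label{eq:Xi}
 \Xi=\xi_0+\sum_{j=2}^J\xi_j\cos jx,\qquad
 \Xi>0\text{ on }X,\qquad \Xi<0\text{ on }\T\setminus O .
\end{equation}
Fix $p$ as in Lemma~\ref{lem:tilt}. For small $\delta>0$, set
\[
 g=-\sum_{j=2}^J\frac{\xi_j}{b_j}\cos jx,\qquad \rho_0=3+\cos x+\delta g .
\]
Since $b_1=0$,
\begin{equation}\label{eq:signal}
 B\rho_0=\lambda-\delta\,\Xi,\qquad \lambda=3b_0+\delta\xi_0 .
\end{equation}

\subsection{The limit problem for the layer}

For bounded $f\geq0$ on $\T\times\R$ with $\iint f\eta^2<\infty$, define
\[
 \rho_f(x)=\int_\R f(x,\eta)\,d\eta,\qquad
 \cJ(f)=\langle\rho_f,A\rho_f\rangle-\iint f\eta^2\,dx\,d\eta .
\]
Among profiles with given mass and height, a centered interval has the least
second moment. Hence
\begin{equation}\label{eq:cube}
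 \int_\R f\eta^2\,d\eta\geq\frac{\rho_f^3}{12\,\|f\|_\infty^2}.
\end{equation}

We construct a layer with mass profile $\rho_0$ that is optimal for its own
distribution. Certifying optimality by the integral of a convex function is
the energy--Casimir method of Arnold \cite{Arnold}; see also \cite{Burton}.
Recovering $f$ from $\rho_f$ by Abel inversion goes back to Eddington
\cite{Eddington}.

\begin{lemma}[Rigidity of the layer]\label{lem:layer}
If $\delta$ is small, there are a continuous, compactly supported
$f_0\geq0$, even in $\eta$ and with $\rho_{f_0}=\rho_0$, and a convex function
$\Gamma\geq0$ with $\Gamma(0)=0$, for which the following holds. If
\[
 0\leq f\leq\max f_0,\quad \iint f=\iint f_0,\quad
 \iint\Gamma(f)\leq\iint\Gamma(f_0),\quad \cJ(f)\geq\cJ(f_0),
\]
then $\cJ(f)=\cJ(f_0)$ and $\rho_f$ is a translate of $\rho_0$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\delta$.

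\emph{Step 1: construction.} Put
\[
 \Pi=A\rho_0+3(a_1-a_0)=a_1(3+\cos x)+\delta Ag .
\]
Both $g$ and $Ag$ are polynomials in $\xi=\cos x$. For small $\delta$, the
polynomial $\Pi$ has derivative close to $a_1$ on $-2\leq\xi\leq2$, so $\xi$
is a smooth function of $\Pi$. Since $\rho_0-\Pi/a_1=\delta(g-Ag/a_1)$, a
cutoff gives
\[
 \rho_0=R(\Pi),\qquad R(s)=s/a_1+\delta R_1(s)\quad(s\geq0),
\]
where $R_1$ is smooth, is supported in $[a_1,5a_1]$, and has bounded
derivatives. In particular $R$ is increasing. Define $F(s)=0$ for $s\leq0$
and
\[
 F(s)=\frac1{\pi\sqrt2}\int_0^s\frac{R'(u)}{\sqrt{s-u}}\,du\qquad(s>0).
\]
Then $F'(s)=(\pi\sqrt{2s})^{-1}(a_1^{-1}+O(\delta))$ uniformly in $s>0$. So
$F$ is an increasing bijection of $[0,\infty)$. By Abel's formula,
\begin{equation}\label{eq:abel}
 \int_\R F(s-\eta^2/2)\,d\eta
 =\sqrt2\int_0^s\frac{F(u)}{\sqrt{s-u}}\,du=R(s).
\end{equation}
Set
\[
 f_0(x,\eta)=F\bigl(\Pi(x)-\eta^2/2\bigr),\qquad
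 \Gamma(v)=\int_0^vF^{-1},\qquad \gamma(\rho)=\int_0^\rho R^{-1}.
\]
Then $\rho_{f_0}=\rho_0$. Moreover
$\gamma(\rho)=\frac{a_1}2\rho^2+\delta\gamma_1(\rho)$, where $\gamma_1$ and
its derivatives are bounded and $\gamma_1'$ is supported in $[1,5]$.

\emph{Step 2: a family of upper bounds.} Young's inequality says that
$\Gamma(v)\geq vs'-\int_0^{s'}F$ for $v\geq0$ and $s'\in\R$, with equality
when $v=F(s')$. Apply it with $v=f(x,\eta)$ and
$s'=R^{-1}(\rho_f(x))-\eta^2/2$, and integrate in $\eta$. By
\eqref{eq:abel},
\[
 \int_\R\bigl(\Gamma(f)+\tfrac12f\eta^2\bigr)\,d\eta\geq\gamma(\rho_f),
\]
with equality for $f=f_0$. Applied to $f(x,t\eta)$ with $t>0$, this becomes
\[
 \tfrac12\int_\R f\eta^2\,d\eta
 \geq t^3\gamma(\rho_f/t)-t^2\int_\R\Gamma(f)\,d\eta .
\]
Write $\rho=\rho_f$ and $I=\iint\Gamma(f_0)$. For every $t>0$ we obtain
\begin{equation}\label{eq:Psi}
 \tfrac12\cJ(f)\leq\Psi(\rho,t):=\tfrac12\langle\rho,A\rho\rangle
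 -\int_\T t^3\gamma(\rho/t)\,dx+t^2I,
\end{equation}
and $\frac12\cJ(f_0)=\Psi(\rho_0,1)$.

\emph{Step 3: rigidity.} By \eqref{eq:cube} and $\cJ(f)\geq\cJ(f_0)$, we have
$\|\rho\|\leq C$. Translate $f$ in $x$ so that the first harmonic of $\rho$
is $(1+b)\cos x$ with $b\geq-1$. The masses agree, so
\[
 h:=\rho-\rho_0=b\cos x+h^\perp,
\]
where $h^\perp$ contains only harmonics of order at least two.

Expand $\Psi(\rho_0+h,1+\theta)$ for $|\theta|\leq1/2$. The term linear in
$h$ vanishes, because $A\rho_0-\gamma'(\rho_0)=A\rho_0-\Pi$ is constant. The
term linear in $\theta$ vanishes, because $\Psi(\rho_0,\cdot)$ is minimal at
$t=1$ by \eqref{eq:Psi}. The second derivatives of $t^3\gamma_1(\rho/t)$ are
bounded for $\rho\geq0$ and $|t-1|\leq1/2$. With
$D=\|\rho\|^2-\|\rho_0\|^2$, it follows that
\[
 \tfrac12\bigl(\cJ(f)-\cJ(f_0)\bigr)
 \leq\tfrac12\langle h,Ah\rangle-\frac{a_1}2\bigl(\|h\|^2+\theta D\bigr)
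 +C\theta^2+C\delta\|h\|^2 .
\]
Take $\theta=c_0D$ with a small constant $c_0>0$. By \eqref{eq:a},
\begin{equation}\label{eq:rigid}
 0\leq\tfrac12\bigl(\cJ(f)-\cJ(f_0)\bigr)
 \leq-c\bigl(\|h^\perp\|^2+D^2\bigr)+C\delta\|h\|^2 .
\end{equation}
On the other hand,
$D=\pi b(2+b)+2\delta\langle g,h^\perp\rangle+\|h^\perp\|^2$ and $2+b\geq1$.
Hence $|b|\leq C(|D|+\|h^\perp\|)$, and so
$\|h\|^2\leq C(\|h^\perp\|^2+D^2)$. For small $\delta$, \eqref{eq:rigid}
forces $h=0$ and $\cJ(f)=\cJ(f_0)$.
\end{proof}

\subsection{The thin-layer limit}

Fix $\delta$ as in Lemma~\ref{lem:layer}, and let
$\Theta=\wK(\rho_0\otimes\delta_0)$. This function is continuous and even in
$y$. For small $r>0$ and $|y|\leq\pi$, define
\begin{equation}\label{eq:Ur}
 U_r(x,y)=\max\bigl\{\cos y+r^2\Theta(x,y)+rf_0(x,y/r),\ -1+r^2\lambda\bigr\}.
\end{equation}
Then $U_r$ is continuous on $\T^2$ and $\|U_r\|_\infty\leq2$.

\begin{lemma}[Potential of a near-maximizer]\label{lem:thin}
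Let $r\to0$ along a sequence, and let $U=U^{(r)}\in\cR(U_r)$ satisfy
$Q(U)\geq Q(U_r)-o(r^4)$. Along a subsequence and after translations,
\[
 KU=\alpha\cos y+r^2\Theta+o(r^2)\quad\text{uniformly on }\T^2,
\]
for some numbers $\alpha\to1$.
\end{lemma}

\begin{proof}
\emph{Step 1: splitting off the layer.} Write $U=T+r^2\sigma$, where
$T=\min(U,1)$ and $\sigma=r^{-2}(U-1)_+$. Put
\[
 f(x,\eta)=r\sigma(x,r\eta)\quad(|\eta|<\pi/r),\qquad
 \rho=\rho_f=\int_\T\sigma\,dy,
\]
with $f=0$ for other $\eta$. After a translation in $y$,
\[
 T=\alpha\cos y+r^2\tau,\qquad \alpha\geq0,\qquad P\tau=0 .
\]
Let a superscript $\circ$ denote the same objects for $U_r$. The functions
$f$ and $f^\circ$ have the same distribution, and so do $T$ and $T^\circ$.
In particular $M=\int\sigma=\int\sigma^\circ$.

By \eqref{eq:Ur}, $f^\circ\to f_0$ uniformly, with supports in a fixed
compact set. Also $T^\circ-\cos y-r^2\Theta$ is $O(r^2)$ and is supported
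within distance $O(r)$ of the lines $y=0$ and $y=\pi$. Therefore
\begin{equation}\label{eq:ref}
 \alpha^\circ\to1,\qquad \tau^\circ\to(1-P)\Theta\ \text{ in }L^2,\qquad
 \|r^2\sigma\|^2=\|r^2\sigma^\circ\|^2=O(r^3).
\end{equation}
Since $\|U\|=\|U_r\|$, we have $\cN(U)\leq\cN(U_r)+o(r^4)=O(r^3)$. By
\eqref{eq:gap}, $\|r^2\tau\|^2=O(r^3)$. The identity
$\|T\|=\|T^\circ\|$ now gives
\begin{equation}\label{eq:alpha}
 \alpha\to1,\qquad \alpha\leq\alpha^\circ+O(r^4).
\end{equation}

\emph{Step 2: an exact expansion.} We have $Q(T)=\|T\|^2-r^4\cN(\tau)$ and
$KT=\alpha\cos y+r^2K\tau$. Completing the square at each frequency gives
\[
 -\cN(\tau)+2\langle K\tau,\sigma\rangle+Q(\sigma)
 =\langle\sigma,\wK\sigma\rangle-\cN\bigl(\tau-(1-P)\wK\sigma\bigr).
\]
Hence $Q(U)=\|T\|^2+2r^2\alpha M+r^4\cE$, where
\[
 \cE=\langle\sigma,\wK\sigma\rangle
 -\alpha\iint f\,\frac{2(1-\cos r\eta)}{r^2}\,dx\,d\eta
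 -\cN\bigl(\tau-(1-P)\wK\sigma\bigr).
\]
The same formula holds for $U_r$. By \eqref{eq:alpha} and the hypothesis,
\begin{equation}\label{eq:E}
 \cE\geq\cE^\circ-o(1).
\end{equation}

\emph{Step 3: compactness.} Since $\sigma\geq0$, Parseval's identity in $x$
gives, for each $l$,
\begin{equation}\label{eq:row}
 \sum_j|\widehat\sigma(j,l)|^2\leq C\|\rho\|^2 .
\end{equation}
Thus $\langle\sigma,\wK\sigma\rangle\leq C\|\rho\|^2$. Also
$2(1-\cos r\eta)/r^2\geq4\eta^2/\pi^2$ for $|\eta|\leq\pi/r$, and $\cE^\circ$
is bounded. From \eqref{eq:E} and \eqref{eq:cube} we conclude that
$\|\rho\|$ and $\iint f\eta^2$ are bounded.

Along a subsequence, $f$ converges weak-$*$ to some $f_\infty$, without loss
of mass. Put $\rho_\infty=\rho_{f_\infty}$. Each coefficient
$\widehat\sigma(j,l)$ converges to the corresponding coefficient
$\widehat\rho_\infty(j)/2\pi$ of $\rho_\infty\otimes\delta_0$. Moreover
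\[
 \sum_l\Bigl(\sum_j\ww(j,l)^2\Bigr)^{1/2}\leq C\sum_l(1+|l|)^{-3/2}<\infty .
\]
Together with \eqref{eq:row} and the Cauchy--Schwarz inequality, this shows
that
\[
 \sum_{j,l}\ww(j,l)\,
 \bigl|\widehat\sigma(j,l)-\widehat\rho_\infty(j)/2\pi\bigr|\to0 .
\]
Consequently $K\sigma$ and $\wK\sigma$ converge uniformly to
$K(\rho_\infty\otimes\delta_0)$ and $\wK(\rho_\infty\otimes\delta_0)$, and
$\langle\sigma,\wK\sigma\rangle\to\langle\rho_\infty,A\rho_\infty\rangle$.
The same argument applies to $\sigma^\circ$. With \eqref{eq:ref}, it gives
$\cE^\circ\to\cJ(f_0)$.

\emph{Step 4: identification of the limit.} The second term of $\cE$ is
upper semicontinuous, because $2(1-\cos r\eta)/r^2\to\eta^2$ locally
uniformly. So \eqref{eq:E} yields
\[
 \cJ(f_\infty)\geq\cJ(f_0)+\limsup\cN\bigl(\tau-(1-P)\wK\sigma\bigr).
\]
Since $f$ and $f^\circ$ have the same distribution and $\Gamma$ is convex,
$f_\infty$ satisfies the hypotheses of Lemma~\ref{lem:layer}. After a
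translation in $x$, we get $\rho_\infty=\rho_0$, and the $\limsup$ is zero.
By \eqref{eq:gap}, $\tau\to(1-P)\Theta$ in $L^2$.

The operator $K$ maps $L^2$ continuously into $C(\T^2)$, and
$K(1-P)\wK+K=\wK$. Hence $K\tau+K\sigma\to\Theta$ uniformly. Since
$KU=\alpha\cos y+r^2(K\tau+K\sigma)$, the lemma follows.
\end{proof}

\subsection{Location of the best habitat}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=r^5$ and $\mu_0=p^2-\eps(U_r-\overline{U_r})$. For small $r$ this
function is continuous and positive, and it has a fastest rearrangement by
Lemma~\ref{lem:weak}. We claim that assertion (2) holds for all small $r$.
It suffices to take any sequence $r\to0$, with any fastest rearrangements
$\mu$, and to prove (2) along a subsequence.

Near $y=\pi$ we use the coordinates $(x,\eta)$ with $y=\pi+r\eta$ and
$|\eta|\leq\pi/r$. Put
\[
 \Omega_s=\{(x,\eta):\eta^2/2-\delta\,\Xi(x)<s\}.
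\]
The area $|\Omega_s|$ is continuous and strictly increasing near $s=0$. By
\eqref{eq:signal}, $\Theta(x,\pi)=\lambda-\delta\,\Xi(x)$. So the set where
$U_r$ takes its minimum value $-1+r^2\lambda$ has area $|\Omega_0|+o(1)$ in
these coordinates. The set $E(\mu)$ has the same area.

Lemma~\ref{lem:weak}(1) allows us to apply Lemma~\ref{lem:thin}. After a
translation, the function $\Phi$ of Lemma~\ref{lem:weak}(2) satisfies
\[
 \frac{\Phi+\alpha}{r^2}-\lambda
 =\alpha\,\frac{1-\cos r\eta}{r^2}+\Theta(x,\pi+r\eta)-\lambda+o(1)
\]
uniformly. The right side is at least $c\eta^2-C$, and it converges locally
uniformly to $\eta^2/2-\delta\,\Xi(x)$. The set $E(\mu)$ lies between the
open and closed sublevel sets of this function at some level. Comparing
areas shows that this level tends to zero. Therefore, for each $s>0$ and all
small $r$,
\[
 \Omega_{-s}\subset E(\mu)\subset\Omega_s .
\]
By \eqref{eq:Xi}, we may choose $s$ so that $\delta\,\Xi>s$ on $X$ and
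$\delta\,\Xi<-s$ outside $O$. Then $E(\mu)$ contains a neighborhood of
$X\times\{\pi\}$ and lies in $O\times(\pi-Cr,\pi+Cr)$. A translation by $\pi$
in $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nadin}]
Take $X=\{0,\pi\}$ and $d=1$, and let $\mu$ be a fastest rearrangement. Each
of the three functions $\mu^*$ is symmetric and decreasing in $x$, so the
horizontal sections of $E(\mu^*)$ are arcs. By Theorem~\ref{thm:main},
$\mu^*$ is not a fastest rearrangement. Thus $c^*(\mu^*)<c^*(\mu)$.
Symmetrization is a contraction in $L^1$, so the strict inequality survives
mollification of $\mu$. At the tilt $q$ that realizes $c^*(\mu^*)$, we have
$\Lambda_q(\mu^*)=qc^*(\mu^*)<qc^*(\mu)\leq\Lambda_q(\mu)$.
\end{proof}

\begin{remark}[Higher dimensions]\label{rem:dim}
Let $n\geq3$. Regard $\mu_0$ as a function on $\T^n$, and allow all
rearrangements of period $2\pi/N$ in the last $n-2$ variables. The proof of
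Lemma~\ref{lem:weak} works on $\T^n$, with $W^{2,n+1}$ in place of $W^{2,3}$.
So maximizers exist for every $N$ once $r$ is fixed and small. As
$N\to\infty$, their weak-$*$ limits depend only on $(x,y)$. These limits lie
in the closed convex hull of the planar class $\cR(\mu_0)$ and maximize
$c^*$ there, so they are planar fastest rearrangements. The functions $\Phi$
converge uniformly. The last step of the proof of Theorem~\ref{thm:main}
uses only $\Phi$ and the measure of $E(\mu)$. For large $N$, the theorem
therefore holds with $X\times\{0\}\times\T^{n-2}$ in place of $X\times\{0\}$.
\end{remark}

\section{Three types of habitat}\label{sec:three}

Here the layer is replaced by one small poor patch. Let $H_t$ be the heat
kernel of $\T$. By \eqref{eq:w}, $K$ is convolution with
\[
 \mathsf K(x,y)=\int_0^\infty\Bigl(\frac{H_t(x-2pt)+H_t(x+2pt)}2\,H_t(y)
 -\frac1{4\pi^2}\Bigr)\,dt .
\]
This kernel is even in each variable, nonincreasing in $y\in[0,\pi]$, and
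continuous away from the origin. At $z=(x,y)$ it equals
$-\frac1{2\pi}\log|z|+O(1)$.

\begin{lemma}[A disconnected sublevel set]\label{lem:kernel}
There are $p>0$ and $t_0\in\R$ such that $\mathsf K>t_0$ on two circles
$\{x=\mathrm{const}\}$, while $\{\mathsf K<t_0\}$ meets both strips between
them.
\end{lemma}

\begin{proof}
Summing over $l$ as in Lemma~\ref{lem:tilt}, we find
\[
 \mathsf K(x,\pi)=\mathrm{const}+\frac1\pi\sum_{j\geq1}\kappa_j\cos jx,\qquad
 \kappa_j=\re\frac1{2\omega_j\sinh\pi\omega_j},\qquad \omega_j^2=j^2-2ipj,
\]
with $\re\omega_j\geq\max(j,\sqrt{pj})$. As $p\to\infty$,
\[
 \kappa_1=\frac{e^{-\pi\sqrt p}}{\sqrt{2p}}
 \Bigl(\cos\bigl(\pi\sqrt p+\tfrac\pi4\bigr)+o(1)\Bigr),\qquad
 \sum_{j\geq3}|\kappa_j|=O\bigl(e^{-\pi\sqrt{3p}}\bigr).
\]
The sum of the $\kappa_j$ over odd $j$ therefore changes sign. Choose $p$
where it vanishes, so that $\mathsf K(0,\pi)=\mathsf K(\pi,\pi)$.

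For this $p$ and $j\to\infty$, the argument of
$1/(\omega_j\sinh\pi\omega_j)$ is $\pi p+p/j+O(j^{-2})$. Hence
$\kappa_j\neq0$ for large $j$, and $\mathsf K(\cdot,\pi)$ is not constant.
Choose $x_0\in(0,\pi)$ with $\mathsf K(x_0,\pi)\neq\mathsf K(0,\pi)$, and take
$t_0$ strictly between these two values. At the points $0,x_0,\pi,-x_0$, the
function $\mathsf K(\cdot,\pi)$ is alternately above and below $t_0$. Since
$\mathsf K(x,y)\geq\mathsf K(x,\pi)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $p$ and $t_0$ as in Lemma~\ref{lem:kernel}. For small $h>0$, consider the
rearrangement class of the functions
\[
 U=\mathbf 1_S-h^2\mathbf 1_E,\qquad S\cap E=\emptyset,\qquad |S|=h,\qquad
 |E|=|\{\mathsf K<t_0\}| .
\]
Apply Lemma~\ref{lem:weak} with $\eps=h^2$. The growth rate takes three
positive values, and its best habitat is $E$. Take fastest rearrangements
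along any sequence $h\to0$, and put $\nu=\mathbf 1_S/h$. Then
\[
 h^{-2}Q(U)=Q(\nu)+O(h),\qquad h^{-1}\Phi=K\nu+O(h)\quad\text{uniformly}.
\]

We first show that $S$ concentrates at a point, by the comparison used for
small vortex patches \cite{Turkington}. Taking a disc as competitor in
Lemma~\ref{lem:weak}(1) gives $Q(\nu)\geq\frac1{4\pi}\log\frac1h-C$. Fix
$\varrho>0$, and let $\theta(z)$ be the mass of $\nu$ within distance
$\varrho$ of $z$. Among sets of area $\theta(z)h$, the integral of
$-\log|\cdot-z|$ is largest on the disc centered at $z$. Hence
\[
 K\nu(z)\leq\frac{\theta(z)}{4\pi}\log\frac1h+C_\varrho .
\]
Integrating against $\nu$ shows that $\sup\theta\to1$ for every $\varrho$.
After translations, $\nu$ therefore converges weakly to the Dirac mass at
the origin. It follows that $\Phi/h\to\mathsf K$ in $L^1$. Since $\mathsf K$
is lower semicontinuous and bounded below, we also have
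\begin{equation}\label{eq:lsc}
 \liminf\,\Phi(z_h)/h\geq\mathsf K(z)\qquad\text{whenever }z_h\to z .
\end{equation}

By Lemma~\ref{lem:weak}(2),
$\{\Phi/h<t_h\}\subset E\subset\{\Phi/h\leq t_h\}$ for some $t_h$. The area
of $\{\mathsf K<t\}$ is strictly increasing near $t=t_0$. The $L^1$
convergence and the prescribed area of $E$ thus give $t_h\to t_0$. By
\eqref{eq:lsc}, $E$ avoids a neighborhood of the two circles of
Lemma~\ref{lem:kernel} for small $h$. By the $L^1$ convergence, it has
positive area in both strips. As the sequence was arbitrary, this holds for
every fastest rearrangement once $h$ is small.
\end{proof}

\section{Periodic lattices}\label{sec:lattice}

\subsection{The quadratic form on three rows}

Fix $p>0$, and write $C=\cosh p$ and $S=\sinh p$ in this section. For the
constant potential $v_0=2pS-2C+2>0$, the function
$\Lambda_q/q=(2\cosh q-2+v_0)/q$ has its unique minimum at $q=p$, and this
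minimum is nondegenerate. Let $V=v_0+\eps(U-\overline U)$. The computation
leading to \eqref{eq:expansion} gives
\begin{equation}\label{eq:latexp}
 c^*(V)=2S+\frac{\eps^2}{3Np}\,Q(U)+O(\eps^3).
\end{equation}
Now $Q(U)=\langle U,KU\rangle$ is a sum over $\Z_N\times\Z_3$, and $K$ has
symbol
\[
 w(j,0)=\re\frac1{z_j}\quad(j\neq0),\qquad
 w(j,\pm1)=\re\frac1{z_j+3},\qquad w(0,0)=0,
\]
where
\[
 z_j=2Cu_j+2iS\sin\frac{2\pi j}N,\qquad u_j=1-\cos\frac{2\pi j}N .
\]
In terms of the three rows $U_0,U_1,U_2$ of $U$,
\[
 Q(U)=\sum_k\langle U_k,AU_k\rangle+\sum_{k\neq k'}\langle U_k,BU_{k'}\rangle,
\]
where $A$ and $B$ now denote the multipliers on $\Z_N$ with symbols
\[
 a_j=\tfrac13\bigl(w(j,0)+2w(j,1)\bigr),\qquad
 b_j=\tfrac13\bigl(w(j,0)-w(j,1)\bigr).
\]

\begin{lemma}[Cancellation on the lattice]\label{lem:lat}
Let $N\geq5$. There is $p_0>0$ such that $b_1>0$ for $p<p_0$ and $b_1=0$ at
$p_0$. For $p$ near $p_0$:
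\begin{enumerate}
\item $a_1>a_j$ and $b_j>0$ for $2\leq j\leq N/2$;
\item $w(0,\pm1)=1/3$ is strictly larger than every other value of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu\in\{0,3\}$ and $u=u_j$,
\[
 \Bigl(\re\frac1{z_j+\nu}\Bigr)^{-1}
 =\frac{4u^2+(4C\nu+8S^2)u+\nu^2}{2Cu+\nu}.
\]
The derivative in $u$ has the positive numerator
$8Cu^2+8u\nu+2C\nu^2+8S^2\nu$. So $w(j,0)$ is strictly decreasing for
$1\leq j\leq N/2$, and $w(j,1)$ is strictly decreasing for $0\leq j\leq N/2$.
In particular $a_1>a_j$.

For $j\neq0$, the number $b_j=\re\,[z_j(z_j+3)]^{-1}$ has the sign of
\[
 \frac{\re z_j(z_j+3)}{2u_j}=2(C^2+S^2)u_j-4S^2+3C .
\]
This expression increases with $u_j$. For $j=1$ it equals
$-4(1-u_1)C^2+3C+4-2u_1$. As $u_1<1$, this is a concave quadratic in $C$,
and it is positive at $C=1$. Its unique root $C>1$ defines $p_0$, and (1)
follows. At $p_0$ we have $w(1,0)=w(1,1)<w(0,1)$, which gives (2).
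\end{proof}

\subsection{Realization of a cyclic order}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Choose $g\in\R^N$ of mean zero, with distinct entries in the given cyclic
order. After a small perturbation, its first-harmonic part $g_1$ also has
distinct entries. For $p<p_0$ close to $p_0$, let $f$ be the vector of mean
zero with
\[
 Bf=b_1g .
\]
By Lemma~\ref{lem:lat}, $f\to g_1$ as $p\uparrow p_0$.

Consider the permutations $g_1'$ of $g_1$. At $p_0$, Lemma~\ref{lem:lat}(1)
gives $\langle g_1',Ag_1'\rangle\leq a_1\|g_1\|^2$, with equality exactly when
$g_1'$ is a pure first harmonic. A pure first harmonic with distinct entries
is in bell order. So equality holds exactly for the rotations and
reflections of $g_1$. There are finitely many permutations, and the form is
invariant under rotations and reflections. We may therefore fix $p$ so close
to $p_0$ that the permutations $f'$ of $f$ that maximize
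$\langle f',Af'\rangle$ are exactly the rotations and reflections of $f$.

Let $U$ have the rows
\[
 1+\delta^2g,\qquad \delta f,\qquad -1 .
\]
When $\delta=0$, Lemma~\ref{lem:lat}(2) shows that a rearrangement of $U$
maximizes $Q$ exactly when it is constant on each row. Hence, for small
$\delta>0$, each of the three groups of values fills a row in any maximizer.
Up to a symmetry the rows are $1+\delta^2g'$, $\delta f'$ and $-1$, where
$g'$ and $f'$ are permutations of $g$ and $f$. For such an arrangement,
\[
 Q=\mathrm{const}+\delta^2\langle f',Af'\rangle
 +2\delta^3\langle g',Bf'\rangle+O(\delta^4).
\]
For small $\delta$, the term of order $\delta^2$ forces $f'=f$ after a
further symmetry. The next term is then $2\delta^3b_1\langle g',g\rangle$.
Since $b_1>0$, it is maximal only for $g'=g$.

Thus $U$ is the unique maximizer of $Q$ among its rearrangements, up to
symmetries. Fix such a $\delta$. By \eqref{eq:latexp}, the potential
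$V=v_0+\eps(U-\overline U)$ is, for small $\eps$, the unique fastest
rearrangement of itself up to symmetries. Its $N$ largest values fill the
first row, in the order of $g$.
\end{proof}

\end{document}
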